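\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\def\E{\mathbb{E}}
\def\Pr{\mathrm{Pr}}
\def\bw{\bar{\omega}}

\begin{document}

\title{Interference Assisted Secret Communication\\ to Within a Constant Gap}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An independent interferer can protect a wireless link against eavesdropping. This paper studies how much protection it can give on the Gaussian wire-tap channel with a helping interferer (WT-HI). For almost all channel gains, a closed-form expression is shown to equal the secrecy capacity to within a constant that does not depend on either power constraint. The secure generalized degrees of freedom are obtained for all four link exponents. The secure degrees of freedom equal $1/2$ if and only if the cross ratio of the gains is irrational. At a rational cross ratio they are given by an entropy formula, and they fall short of $1/2$ by an amount that lies between two negative powers of the height of the ratio.
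\end{abstract}

\section{Introduction}

A radio signal reaches unintended listeners, but so does interference. A node that knows nothing about a confidential message can therefore help to hide it, provided that its signal harms the eavesdropper more than the intended receiver. This paper determines the largest possible benefit of such help on a Gaussian channel, up to an additive term.

The setting goes back to the wire-tap channel \cite{Wyner,CK} and to cooperative jamming \cite{TY}. Tang, Liu, Spasojevi\'c and Poor \cite{TLSP} formulated the wire-tap channel with a helping interferer (WT-HI), gave a general achievable secrecy rate, and evaluated it for Gaussian inputs \cite[Theorems 1 and 3]{TLSP}. That rate stays bounded as the powers grow \cite[Lemma 2]{TLSP}, while their upper bounds do not in general.

Structured inputs do much better. Let $\lambda$ be the cross ratio of the four gains. He and Yener \cite{HY} obtained positive secure degrees of freedom (s.d.o.f.) for every non-degraded fully connected channel, and $1/2$ for algebraic irrational $\lambda$. Xie and Ulukus \cite{XU} proved that $1/2$ is an upper bound and attained it for almost all gains by real interference alignment \cite{MGMK}. For links of unequal strength, Fritschek and Wunder \cite{FW} gave bounds that are within a constant of each other in part of the parameter range. Chen and Geng \cite{CG} found the secure generalized degrees of freedom (GDoF) of the symmetric channel for almost all coefficients. Both papers leave a general constant-gap result to future work. To our knowledge, the asymmetric GDoF have also remained open, as has the question of which gains allow $1/2$ s.d.o.f.

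This paper makes three contributions. First, for all positive gains and powers we bound the secrecy capacity between $G-c(1+\Delta)$ and $G+c$. Here $G$ is explicit, $c$ is an absolute constant, and $\Delta$ measures how close $\lambda$ is to a simple fraction. This gives a constant gap, uniformly in both powers, for almost every $\lambda$. Second, we give a formula for the s.d.o.f.\ at every $\lambda$, and with it the GDoF for all exponents and all positive coefficients. The s.d.o.f.\ equal $1/2$ at every irrational $\lambda$. At a reduced fraction $p/q$ they equal $1/2-\max\{p,q\}^{-\Theta(1)}$ as $\max\{p,q\}$ grows. Finally, we show that the gap to $G$ is unbounded for some irrational $\lambda$, and that the threshold lies at approximations of quality $\exp(-q^{\Theta(1)})$.

Several ingredients come from earlier work. Alignment of the message with the jamming signal is the idea of \cite{HY,XU}, and transmitter noise aligned with the helper at the intended receiver appears in \cite{XUblind}. Our random multipliers are analyzed by the energy method of Kaufman \cite{Kaufman}. Our converse for $G$ refines the arguments of \cite{XU,FW,CG}. For interference channels without secrecy, constant gaps outside an outage set were obtained in \cite{NM}, a loss at rational gains in \cite{EO}, and entropy formulas for the degrees of freedom in \cite{WSV,SB}. The sumset tools are credited where they are used.

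Section~\ref{sec:model} sets up the model. Section~\ref{sec:gap} gives the bounds for arbitrary gains and powers, and Section~\ref{sec:dof} treats fixed gains and large powers. Section~\ref{sec:ex} contains examples and Section~\ref{sec:con} concludes. The main proofs are in the appendices.

\section{System Model}\label{sec:model}

As in \cite{TLSP}, the intended receiver and the eavesdropper observe
\[
Y_1=X_1+\sqrt b\,X_2+Z_1,\qquad Y_2=\sqrt a\,X_1+X_2+Z_2
\]
in each of $n$ channel uses. Here $a,b>0$, the noises are i.i.d.\ standard Gaussian, and $\frac1n\sum_k\E X_{t,k}^2\le\bar P_t$ for $t=1,2$. The transmitter stochastically encodes a message $W$ that is uniform on $\lceil2^{nR}\rceil$ values. The helper sends an arbitrary random sequence independent of $(W,X_1^n)$. The secrecy capacity $C_s$ is the supremum of the rates $R$ for which both the error probability and $\frac1nI(W;Y_2^n)$ can be made to vanish.

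Put $U=X_1$, $J=X_2/\sqrt a$ and $\tilde Y_2=Y_2/\sqrt a$. Then
\begin{equation}\label{model}
Y_1=U+\lambda J+Z_1,\qquad \tilde Y_2=U+J+\sigma Z_2,
\end{equation}
where $\lambda=\sqrt{ab}$ and $\sigma=1/\sqrt a$. The root-mean-square amplitudes of $U$ and $J$ are limited to $A=\sqrt{\bar P_1}$ and $B=\sqrt{\bar P_2/a}$. We write $\nu=\max\{\lambda,1/\lambda\}$. Logarithms are to base $2$, $x^+=\max\{x,0\}$, and $\log^+x=(\log x)^+$. The letter $Z$ denotes a standard Gaussian variable independent of everything else.

\section{Arbitrary Powers: Achievable Secrecy Rate and Upper Bound}\label{sec:gap}

\subsection{Outline of the Coding Scheme}

Two amplitudes govern the channel:
\[
S=\max\{1,\sigma,1/\lambda\},\qquad T=\max\bigl\{1,\min\{A,\max\{B,\sigma\}\}\bigr\}.
\]
Below $S$, a signal can be covered by noise that costs the intended receiver only a constant. Above $T$, no signal can be both sent and covered. We use Gaussian signals below $S$ and discrete signals between $S$ and $T$.

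A \emph{seed} is a triple $(V,u,j)$ of finite-valued random variables, with $u,j$ real and $j$ independent of $(V,u)$. Here $V$ carries information, $u$ is sent by the transmitter, and $j$ is sent by the helper. The \emph{cost} of the seed is
\[
\kappa=H(u+\lambda j\,|\,V)+I(V;u+j),
\]
which equals $H(u+j)$ when $V=u$. The two nodes form the same real linear combination of $K$ independent copies of a seed. The cost of the combination is at most $K\kappa$ for any multipliers, and a random choice of multipliers spreads the signal at the intended receiver. Outside this layer we use the usual wire-tap code, as in \cite[Corollary 1]{TLSP} with a large interference rate.

\subsection{Bounds on the Secrecy Capacity}

Define
\begin{equation}\label{G}
G=\log\min\Bigl\{T,\ \sqrt{ST\max\{1,\lambda\}},\ \max\{S,\lambda T\}\Bigr\}
\end{equation}
and
\[
N=T/S,\qquad D=\min\{1,\lambda\}N,\qquad M=\sqrt{D/\nu}.
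\]
If $M\le1$, put $\Delta=0$. If $M>1$, Dirichlet's theorem gives coprime positive integers $p,q$ with
\begin{equation}\label{rho}
\rho=\max\{q/M,\ M|q\nu-p|\}\le1 .
\end{equation}
Take any such pair and put $\Delta=\log(1/\rho)/\log(p+1)$.

\begin{theorem}\label{thm:gap}
There is an absolute constant $c$ such that, for all $a,b,\bar P_1,\bar P_2>0$,
\[
G-c(1+\Delta)\le C_s\le G+c .
\]
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:lower} for the lower bound and Appendix~\ref{app:upper} for the upper bound.
\end{IEEEproof}

\subsection{Some Special Cases}

When $M>1$, the inequalities $\rho\ge1/M$ and $q\nu\le p+1$ give
\begin{equation}\label{Dbound}
\Delta\le\frac{\log M}{\log(p+1)}\le\frac{\log M}{\log\max\{2,\nu\}} .
\end{equation}
Thus the gap is bounded whenever $\nu$ is at least a fixed positive power of $M$, with no arithmetic condition. For fixed gains we have the following.

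\begin{corollary}\label{cor:gap}
Let $t\ge2$. If $q|q\nu-p|\ge(p+1)^{-t}$ for all positive integers $p,q$, then $|C_s-G|\le c(1+t/2)$ for all $\bar P_1,\bar P_2$. The set of $\nu\in[1,\infty)$ that violate this condition has Lebesgue measure at most $10\cdot2^{-t}$.
\end{corollary}
\begin{IEEEproof}
Since $\rho^2\ge q|q\nu-p|$, we have $\Delta\le t/2$. The exceptional set has measure at most $\sum_{p,q\ge1}2q^{-2}(p+1)^{-t}\le\pi^22^{-t}$.
\end{IEEEproof}

\begin{remark}
Every irrational number that is not a Liouville number satisfies the condition for some $t$. For such $\lambda$ and $\bar P_1=\bar P_2=P\to\infty$, we get $C_s=\frac14\log P+O(1)$. The error term in \cite{HY,XU} is $o(\log P)$.
\end{remark}

\section{Fixed Gains and Large Powers}\label{sec:dof}

\subsection{Secure Degrees of Freedom}

Define
\begin{equation}\label{Phi}
\Phi(\lambda)=\sup\frac{I(V;u+\lambda j)-I(V;u+j)}{H(u+\lambda j)}=\sup\left(1-\frac{\kappa}{H(u+\lambda j)}\right),
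\end{equation}
where the supremum is over all seeds with $H(u+\lambda j)>0$. Clearly $0\le\Phi\le1$.

\begin{theorem}\label{thm:dof}
For every fixed $\lambda>0$, as $N=T/S\to\infty$,
\begin{equation}\label{dof}
C_s=\log S+(\Phi(\lambda)+o(1))\log N ,
\end{equation}
where the $o(1)$ term is bounded in terms of $\lambda$ and $N$ only. In particular, the s.d.o.f.\ exist as a limit and equal $\Phi(\lambda)$. If $\lambda$ is irrational, then $\Phi(\lambda)=1/2$. If $\lambda=p/q$ in lowest terms and $L=\max\{p,q\}$, then
\begin{equation}\label{poly}
2^{-11}L^{-16}\le\tfrac12-\Phi(p/q)\le16L^{-1/4}.
\end{equation}
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:dof}.
\end{IEEEproof}

\begin{remark}
In a layered integer scheme, the carries of $u+j$ leak a constant number of bits per layer. This leads to a deficit of order $1/\log\lambda$ at large integers $\lambda$ \cite[Theorem 6]{HY}. The right side of (\ref{poly}) is much smaller because the transmitter covers the carries with dummy symbols. At the intended receiver, these symbols fall inside the helper's signal.
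\end{remark}

Now let $Y_i=\sum_{m=1}^2h_{im}P^{\alpha_{im}/2}X_m+Z_i$, with unit input powers, $h_{im}>0$ and $\alpha_{im}\ge0$. Put
\[
k=\alpha_{12}+\alpha_{21}-\alpha_{11}-\alpha_{22},\quad t=[\alpha_{11}-(\alpha_{21}-\alpha_{22})^+]^+,\quad s=\max\{0,\alpha_{11}-\alpha_{21},-k\}.
\]

\begin{corollary}\label{cor:gdof}
For all exponents and all positive coefficients,
\[
\lim_{P\to\infty}\frac{C_s}{\frac12\log P}=
\begin{cases}
\min\bigl\{t,\ \frac12(s+t+k^+),\ \max\{s,t+k\}\bigr\},&k\ne0,\\[1mm]
\min\{s,t\}+(t-s)^+\,\Phi\bigl(\frac{h_{12}h_{21}}{h_{11}h_{22}}\bigr),&k=0.
\end{cases}
\]
\end{corollary}
\begin{IEEEproof}
Up to constant factors, $\lambda$, $T$ and $S$ are $P^{k/2}$, $P^{t/2}$ and $P^{s/2}$. If $k\ne0$ or $t\le s$, then $\Delta$ is bounded by (\ref{Dbound}), and Theorem~\ref{thm:gap} applies. Otherwise use (\ref{dof}).
\end{IEEEproof}

\subsection{Gains With a Bounded Gap}

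The loss at a fraction persists in a neighborhood of it.

\begin{lemma}\label{lem:near}
There is an absolute constant $c$ such that, if $N>1$ and $|\lambda-p/q|\le1/N$ for positive integers $p,q$, then
\[
C_s\le\log S+\Phi(p/q)\log N+2\log(p+q)+c .
\]
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:upper}.
\end{IEEEproof}

\begin{theorem}\label{thm:thr}
Fix $a,b>0$, and let $\bar P_1,\bar P_2$ vary.
\begin{enumerate}
\item If $\lambda$ is irrational and $|\lambda-p/q|\ge2^{-q^{1/12}}$ for all $p$ and all large $q$, then $G-C_s$ is bounded.
\item If $\lambda$ is rational, or if $|\lambda-p/q|\le2^{-q^{17}}$ for infinitely many reduced fractions $p/q$, then $G-C_s$ is unbounded.
\end{enumerate}
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:thr}.
\end{IEEEproof}

\begin{remark}
Part 1) includes some Liouville numbers. Part 2) shows that $\Delta$ cannot be removed from Theorem~\ref{thm:gap}, even if $\lambda$ is assumed irrational and $c$ is allowed to depend on the gains.
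\end{remark}

\section{Examples}\label{sec:ex}

For $\alpha_{11}=\alpha_{22}=1$ and $\alpha_{12}=\alpha_{21}=\alpha\ne1$, Corollary~\ref{cor:gdof} recovers the curve of \cite{CG}, now for every choice of positive coefficients and with a bounded gap. For $\alpha_{11}=\alpha_{21}=\alpha_{22}=1$ and $\alpha_{12}=\beta\in[2/3,1)$, it gives $1-\beta/2$. In this range the achievable rate of \cite{FW} oscillates below their upper bound, and we see that the upper bound is the correct value. For $\alpha_{11}=\alpha_{21}=2$ and $\alpha_{12}=\alpha_{22}=1$ with an irrational cross ratio, the GDoF are $1/2$, whereas the three general bounds in \cite[Corollary 1]{CG} all equal $1$.

Dummy symbols already help at $\lambda=2$. Let $V,d,j$ be independent fair bits and $u=V+2d$. Then $H(u+2j)=5/2$, $I(V;u+2j)=1$ and $I(V;u+j)=1/4$. Hence $\Phi(2)\ge0.3$, compared with $0.25$ in \cite[Theorem 6]{HY}.

\section{Conclusions}\label{sec:con}

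For almost all gains, (\ref{G}) is the secrecy capacity of the Gaussian WT-HI to within a constant, at every pair of powers. For fixed gains, the gap can be unbounded only if the cross ratio is rational or extremely close to rationals, and only rational ratios lose degrees of freedom.

Some questions remain open. We have not evaluated $\Phi$ at any rational point other than the degraded case $\Phi(1)=0$. The exponents in (\ref{poly}) and in Theorem~\ref{thm:thr} do not match. The constant $c$ has not been optimized, so the rate of \cite{TLSP} may be the better one at low power.

\appendices

\section{Proof of the Lower Bound in Theorem~\ref{thm:gap}}\label{app:lower}

If the helper sends i.i.d.\ symbols, the channel is a memoryless wire-tap channel. Hence $I(V';Y_1)-I(V';Y_2)$ is achievable whenever $(V',U)$ is independent of $J$, $\E U^2\le A^2$ and $\E J^2\le B^2$ \cite{CK}. In this appendix all implied constants are absolute.

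\subsection{Two Lemmas}

\begin{lemma}\label{lem:layer}
If $T>S$ and $(V,u,j)$ is a seed with $|u|,|j|\le N$, then
\[
C_s\ge\log S+h(u+\lambda j+Z)-\kappa-4 .
\]
\end{lemma}
\begin{IEEEproof}
Since $T>S$, we have $T=\min\{A,B\}$. Let $U_0$ and $J_0$ be independent centered Gaussians with standard deviations $\frac12\max\{\sigma,1/\lambda\}$ and $1/(2\lambda)$. Send $U=\frac S2u+U_0$ and $J=\frac S2j+J_0$, which meet the power constraints, and take $V'=(V,U_0)$. The variance of $U_0+Z_1$ is at least $S^2/4$. Therefore
\begin{align*}
h(Y_1)&\ge\log(S/2)+h(u+\lambda j+Z),\\
h(Y_1|V')&\le H(u+\lambda j|V)+\tfrac12\log(2\pi e\cdot\tfrac54),\\
I(V';Y_2)&\le I(V;u+j)+I(U_0;U_0+J_0+\sigma Z_2)\le I(V;u+j)+\tfrac12 .
\end{align*}
Combining these gives the claim.
\end{IEEEproof}

\begin{lemma}\label{lem:proj}
Let $\mathbf x,\mathbf x'$ be i.i.d.\ finite-valued vectors in $\mathbb R^K$, and let $\bw>0$. There is $\omega\in[0,\bw]^K$ with
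\[
h(\langle\omega,\mathbf x\rangle+Z)\ge-\log\mathcal E,\qquad \mathcal E=\E\min\Bigl\{1,\frac1{\bw\|\mathbf x-\mathbf x'\|_\infty}\Bigr\}.
\]
\end{lemma}
\begin{IEEEproof}
Let $f$ be the density of $\langle\omega,\mathbf x\rangle+Z$, and let $\varphi\le1$ be the $\mathcal N(0,2)$ density. By Jensen's inequality,
\begin{equation}\label{coll}
h(f)\ge-\log\int f^2=-\log\E\,\varphi(\langle\omega,\mathbf x-\mathbf x'\rangle).
\end{equation}
Choose $\omega$ uniformly in $[0,\bw]^K$. For fixed $\mathbf z\neq0$, the variable $\langle\omega,\mathbf z\rangle$ has density at most $1/(\bw\|\mathbf z\|_\infty)$. So the average of $\int f^2$ over $\omega$ is at most $\mathcal E$.
\end{IEEEproof}

If the coordinates of $\mathbf x$ are i.i.d.\ and $F(r)=\Pr(|x_1-x_1'|\le r)$, then
\begin{equation}\label{energy}
\mathcal E=\int_{1/\bw}^\infty F(r)^K\frac{dr}{\bw r^2}.
\end{equation}
Write $\psi_z(r)=\min\{1,r/z\}$, with $\psi_0=1$. For $m\ge2$,
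\begin{equation}\label{int}
\int_{1/\bw}^\infty\psi_z(r)^m\frac{dr}{\bw r^2}\le\min\Bigl\{1,\frac2{\bw z}\Bigr\}.
\end{equation}

\subsection{Case I: $T\le S$}

Here $G=\log T$, and we may assume $T>1$. Let $V'=U$ and $J$ be Gaussian with standard deviations $T$ and $z=\min\{B,1/\lambda\}$. Then $\max\{z,\sigma\}\ge T$ and $\lambda z\le1$. The rate is at least $\frac12\log(1+T^2/2)-\frac12\ge\log T-1$.

\subsection{Case II: $T>S$ and $M\le1$}

For $T>S$, checking $\lambda\ge1$ and $\lambda<1$ separately shows that
\begin{equation}\label{G2}
G=\log S+\begin{cases}\log^+D,&M\le1,\\ \log(\nu M),&M>1.\end{cases}
\end{equation}
For real $Q\ge1$, let $X,X'$ be independent and uniform on the integers in $[0,Q)$. Consider the seed
\begin{equation}\label{pam}
V=u=X/\min\{1,\lambda\},\qquad j=X'/\min\{1,\lambda\}.
\end{equation}
Its cost is at most $\log(3Q)$, and $u+\lambda j$ has the law of $X+\nu X'$.

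If $M\le1$, take $Q=\max\{1,\lfloor D\rfloor\}\le\nu$. Then $|u|,|j|\le N$, and $X+\nu X'$ is uniform on $Q^2$ points with spacing at least $1$. By (\ref{coll}), $h(u+\lambda j+Z)\ge2\log Q-1$. Lemma~\ref{lem:layer} now gives $C_s\ge G-O(1)$.

\subsection{Case III: $M>1$}

Let $\theta=|q\nu-p|$, and put
\[
K=2+\lfloor\Delta\rfloor,\qquad Q=(\nu M)^{1/K},\qquad \bw=D/(KQ).
\]
Combine $K$ copies of the seed (\ref{pam}) with multipliers in $[0,\bw]$. The resulting inputs are bounded by $N$, and the cost is at most $\log(\nu M)+K\log3$. Since $\nu D=(\nu M)^2$, Lemmas~\ref{lem:layer} and~\ref{lem:proj} reduce the theorem to
\begin{equation}\label{goal}
\mathcal E\le2^{O(K)}/(\nu D).
\end{equation}

We have $F(r)\le n(r)/Q^2$, where $n(r)$ counts the integer pairs $(i,m)$ with $|i|,|m|<Q$ and $|i+\nu m|\le r$. Fixing $i$ gives $n(r)\le3Q(1+2r/\nu)$. We use this bound when $qr>Q$.

Suppose instead that $qr\le Q$. Then $|m|\le2Q/\nu\le2M$, so $|qi+pm|\le qr+\theta|m|\le qr+2$. The integer $qi+pm$ therefore takes at most $2qr+5$ values. The pairs with a given value lie on a progression with step $(p,-q)$, along which $i+\nu m$ moves in steps of size $\theta$. There are at most $1+2\min\{Q/p,r/\theta\}$ such pairs.

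Using $q/p\le2/\nu$, we obtain in both cases
\[
n(r)\le10\bigl[1+\min\{qr,Q\}+rQ/\nu+\min\{Q/p,r/\theta\}\bigr].
\]
Together with $F\le1$, this gives
\[
F\le10\bigl[Q^{-2}+Q^{-1}\psi_{Q/q}+\psi_{\nu Q}+(pQ)^{-1}\psi_{\theta Q/p}\bigr].
\]
By (\ref{energy}) and (\ref{int}),
\[
40^{-K}\mathcal E\le\frac1{(\nu M)^2}+\frac{2Kq}{\nu MD}+\frac{2K}{\nu D}+\frac{p^{-K}}{\nu M}\min\Bigl\{1,\frac{2Kp}{\theta D}\Bigr\}.
\]
Each of the first three terms is at most $2K/(\nu D)$, because $q\le M$. Since $D/M=\nu M\le2pM/q$, the last term is at most
\[
\frac{2Kp^{1-K}}{\nu D}\min\Bigl\{\frac Mq,\frac1{\theta M}\Bigr\}=\frac{2Kp^{1-K}}{\nu D\rho}.
\]
Finally, $K-1\ge\Delta$ gives $p^{1-K}\le2^K(p+1)^{1-K}\le2^K\rho$. This proves (\ref{goal}).\hfill$\blacksquare$

\section{Proof of the Upper Bound in Theorem~\ref{thm:gap} and of Lemma~\ref{lem:near}}\label{app:upper}

Consider codes of an achievable rate $R$. All signals are now $n$-vectors, and all information quantities are divided by $n$. We write $x\lesssim y$ if $x\le y+c'+o(1)$ as $n\to\infty$, with $c'$ absolute. Let $[X]_s=\lfloor X/s\rfloor$ coordinatewise, and let $\|X\|^2=\frac1n\E|X|^2$. For any random variable $\Xi$ and any function $f$,
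\begin{equation}\label{Q}
H([X]_s\,|\,\Xi)\le\log^+\frac{\|X-f(\Xi)\|}s+4 .
\end{equation}
Indeed, the integer vector $[X]_s-[f(\Xi)]_s$ has norm at most $z=1+\|X-f(\Xi)\|/s$, so its entropy is at most $\frac12\log(2\pi e(z^2+\frac1{12}))$. We use (\ref{Q}) repeatedly below. We also use
\begin{equation}\label{noise}
I(W;X+Z_1)\le I(W;[X]_1)+\tfrac12
\end{equation}
for $(W,X)$ independent of $Z_1$. This holds because, given $[X]_1$, each coordinate of $X$ lies in a unit interval.

\subsection{The First Term of $G$}

By Fano's inequality, the independence of $J$, and (\ref{noise}),
\[
R\lesssim I(W;Y_1)\le I(W;U+Z_1)\lesssim I(W;[U]_1).
\]
The right side is at most $H([U]_1)\lesssim\log^+A$. It is also at most $I(W;\tilde Y_2)+H([U]_1|\tilde Y_2)\lesssim\log^+\max\{B,\sigma\}$. Hence $R\lesssim\log T$, which settles the case $T\le S$.

\subsection{Removing the Excess Power}

Assume from now on that $T>S$, so that $T=\min\{A,B\}>\sigma$. Let $\Theta=([U]_T,[J]_T)$. One of $U,J$ has norm at most $T$, and the other is then within $2T$ of $\tilde Y_2$ in norm. Thus $H(\Theta|\tilde Y_2)\lesssim0$, and so $I(W;\Theta)\lesssim0$ and $R\lesssim I(W;Y_1|\Theta)$.

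From here on, condition every information quantity on $\Theta$, and replace $U,J$ by their remainders modulo $T$, which lie in $[0,T)^n$. The pair $(W,U)$ remains independent of $J$ under this conditioning. Put $Y=[U+\lambda J]_1$. For a scale $s\ge S$, put $u=[U]_s$ and $j=[J]_s$. Then
\begin{gather}
R\lesssim I(W;Y),\qquad R\lesssim I(W;[U]_1),\label{c1}\\
I(W;u+j)\lesssim0,\qquad H(Y|W,U)\gtrsim H(j).\label{c2}
\end{gather}
The bounds (\ref{c1}) follow from (\ref{noise}). For the first bound in (\ref{c2}), note that $s\ge\sigma$, so $(\tilde Y_2,\Theta)$ determines $s(u+j)$ to within $3s$ in norm. For the second, $s\ge1/\lambda$ gives $H(j|Y,U)\lesssim0$, and $j$ is independent of $(W,U)$.

\subsection{The Second Term of $G$}

Take $s=S$. By (\ref{c1}) and (\ref{c2}),
\begin{align*}
R&\lesssim H(Y)-H(Y|W,U)\lesssim\log(T\max\{1,\lambda\})-H(j),\\
R&\lesssim I(W;u+j)+H([U]_1|u+j)\lesssim H(j)+H([U]_1|u)\lesssim H(j)+\log S .
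\end{align*}
Adding the two lines gives $2R\lesssim\log(ST\max\{1,\lambda\})$.

\subsection{The Third Term of $G$}

This term is at least $\log T$ unless $\lambda<1$. Assume $\lambda<1$ and take $s=\max\{S,\lambda T\}$. Then $H(u|Y)\lesssim0$ and $H(Y|u)\lesssim\log s$. Hence
\begin{align*}
H(Y)&\lesssim H(u)+\log s\le H(u+j)+\log s,\\
H(Y|W)&\gtrsim H(u|W)+H(Y|W,U)\gtrsim H(u|W)+H(j)\ge H(u+j|W).
\end{align*}
It follows that $R\lesssim I(W;u+j)+\log s\lesssim\log s$. This completes the proof of Theorem~\ref{thm:gap}.

\subsection{Proof of Lemma~\ref{lem:near}}

Take $s=S$ and $\lambda_0=p/q$. Each coordinate of $U+\lambda J-S(u+\lambda_0j)$ is at most $(2+\lambda_0)S$ in absolute value. By (\ref{Q}), (\ref{c1}) and (\ref{c2}),
\[
R\lesssim I(W;u+\lambda_0j)-I(W;u+j)+\log S+\log(p+q).
\]
The map $x\mapsto\sum_ix_i\zeta^i$, with $\zeta$ transcendental, embeds $\mathbb Q^n$ linearly in $\mathbb R$. So for each value of $\Theta$, the triple $(W,u,j)$ may be regarded as a seed. By (\ref{Phi}), the difference of mutual informations above is at most $\Phi(\lambda_0)H(qu+pj)$. The coordinates of $qu+pj$ are integers in $[0,(p+q)N)$, so $H(qu+pj)\lesssim\log((p+q)N)$.\hfill$\blacksquare$

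\section{Proof of Theorem~\ref{thm:dof}}\label{app:dof}

\subsection{Achievability of $\Phi$}

Fix a seed with $\Lambda=H(u+\lambda j)>0$, and fix $\eta>0$. Take $K=\lceil(\log N)/\Lambda\rceil$ copies, and let $\mathbf x$ be the vector of the $K$ values of $u+\lambda j$. Let $\bw=N/(Km_0)$, where $m_0$ bounds $|u|$ and $|j|$.

Let $\mathcal A$ be the event that $\mathbf x$ takes a value of probability at most $2^{-K(\Lambda-\eta)}$. Then $\Pr(\mathcal A)\to1$. Distinct values of $\mathbf x$ are at least a fixed distance apart in $\|\cdot\|_\infty$. So for the law of $\mathbf x$ given $\mathcal A$,
\[
\mathcal E\le2^{-K(\Lambda-\eta)}/\Pr(\mathcal A)+O(K/N).
\]
Apply Lemma~\ref{lem:proj} to this conditional law. Conditioning reduces entropy, and the conditional entropy on the complement of $\mathcal A$ is at least $h(Z)>0$. Therefore $h(\langle\omega,\mathbf x\rangle+Z)\ge K(\Lambda-\eta-o(1))$. Lemma~\ref{lem:layer} gives $C_s\ge\log S+K(\Lambda-\kappa-\eta-o(1))$, which proves the lower bound in (\ref{dof}).

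For rational $\lambda$, the upper bound in (\ref{dof}) is Lemma~\ref{lem:near}. For irrational $\lambda$, it follows from Theorem~\ref{thm:gap} once we show that $\Phi(\lambda)=1/2$.

\subsection{Irrational Gains}

For any $\lambda$ and any seed, write $\Lambda=H(u+\lambda j)$, $I_1=I(V;u+\lambda j)$ and $I_2=I(V;u+j)$. Put
\[
e_1=H(u+\lambda j|V)-H(j)\ge0,\qquad e_2=H(u+j)-H(u)\ge0,\qquad \bar e=\Lambda-2I_1+I_2 .
\]
We have $I_1=\Lambda-H(j)-e_1$. From $H(u+j|V)\le H(u|V)+H(j)$ we get $I(V;u)-I_2\le H(j)-e_2$. Together with data processing, these give
\begin{equation}\label{slack}
I_1\le I(V;u)\le I_1+\bar e-(e_1+e_2).
\end{equation}
In particular $\bar e\ge e_1+e_2\ge0$. Hence $I_1-I_2\le\Lambda/2$, that is, $\Phi\le1/2$.

If $\lambda$ is irrational, let $V=u$ and $j$ be uniform on $\{1,\dots,Q\}$. Then $\Lambda=2\log Q$ and $\kappa\le\log(2Q)$. Letting $Q\to\infty$ gives $\Phi(\lambda)=1/2$.

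\subsection{Rational Gains: the Loss}

Let $\lambda=p/q$ and $\tau=2+7\lfloor\log p\rfloor+7\lfloor\log q\rfloor$. We use two standard inequalities \cite{KV,Ruzsa,Tao} for finite-valued real variables:
\begin{align}
H(X+Y+Y')+H(Y)&\le H(X+Y)+H(Y+Y')&&(X,Y,Y'\text{ independent}),\label{KV}\\
H(X+X')+H(Y)&\le H(X+Y)+H(X'-Y)&&(Y\text{ independent of }(X,X')).\label{Ru}
\end{align}

\begin{lemma}\label{lem:abs}
Let $X,Y$ be independent and finite-valued, and let $e=H(X+Y)-H(X)$. For every integer $t\ge1$,
\[
H(X+\lambda Y)-H(X)\le2^te+\frac\tau t\bigl(H(X)-H(Y)+2^te\bigr).
\]
\end{lemma}
\begin{IEEEproof}
We first derive a bound on sums of dilates, of the kind proved in \cite{Bukh,WSV}. Let $\xi,\xi',\xi''$ be i.i.d. Put $\delta(\alpha)=H(\xi+\alpha\xi')-H(\xi)$ and $\delta=\delta(1)$. By scaling, $\delta(1/\alpha)=\delta(\alpha)$. By (\ref{KV}), $\delta(\alpha\beta)\le\delta(\alpha)+\delta(\beta)$. By (\ref{Ru}), $\delta(-1)\le2\delta$. Applying (\ref{Ru}) and then (\ref{KV}) gives
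\[
\delta(\alpha+1)\le H(\xi+\alpha\xi'+\xi'')-H(\xi)+\delta(-1)\le\delta(\alpha)+3\delta .
\]
Thus $\delta(2)\le4\delta$. Induction on the binary digits of $m$ gives $\delta(m)\le(1+7\lfloor\log m\rfloor)\delta$, and so $\delta(\lambda)\le\tau\delta$.

Next we find a convolution power of $Y$ with small $\delta$, a device also used in \cite{Hochman}. Let $Y^{(m)}$ be a sum of $m$ independent copies of $Y$. By (\ref{KV}), $H(Y^{(m)})\le H(X+Y^{(m)})\le H(X)+me$. The $t$ increments $H(Y^{(2^{i+1})})-H(Y^{(2^i)})$, $0\le i<t$, therefore have sum at most $H(X)-H(Y)+2^te$. Choose $i$ with the smallest increment, and let $\xi$ be a copy of $Y^{(2^i)}$ independent of $(X,Y)$. By (\ref{KV}),
\[
H(X+\lambda Y)\le H(X+\xi)+H(\xi+\lambda Y)-H(\xi)\le H(X)+2^te+\delta(\lambda).
\]
The lemma follows.
\end{IEEEproof}

Apply Lemma~\ref{lem:abs} with $t=\tau+1$ to the pair $(u,j)$. Apply it also to $(\lambda j,u)$ given each value of $V$, and average. This yields
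\begin{align*}
\Lambda-H(u)&\le2^{t+1}e_2+\tfrac\tau t\bigl(H(u)-H(j)\bigr),\\
H(u+j|V)-H(j)&\le2^{t+1}e_1+\tfrac\tau t\bigl(H(j)-H(u|V)\bigr).
\end{align*}
The left sides add up to $I_1-I_2+e_1+e_2$. Using (\ref{slack}), we obtain
\[
I_1-I_2\le2^{t+1}\bar e+\tfrac\tau t(I_1+\bar e),\qquad\text{hence}\qquad I_1/t-I_2\le2^{t+2}\bar e .
\]
Put $\gamma=1/(t2^{t+2})$. Then $\Lambda-2I_1+I_2\ge\gamma I_1-I_2$, which implies $I_1-I_2\le\Lambda/(2+\gamma)$. Also
\[
1/\gamma\le32(pq)^7(3+7\log pq)\le(2pq)^8 .
\]
Hence $\frac12-\Phi(\lambda)\ge\gamma/5\ge2^{-11}L^{-16}$.

\subsection{Rational Gains: Covering the Carries}\label{app:chain}

The following seed is defined for any $\lambda>0$ and any integers $w\ge2$ and $\ell\ge1$. Let $y=w/\lambda$ and $g=\lceil\sqrt w\rceil$. Take independent digits as follows: $s_i$ and $j_i$ are uniform on $\{0,\dots,w-1\}$ for $1\le i\le\ell$, $d_i$ is uniform on $\{0,\dots,g-1\}$ for $1\le i<\ell$, and $d_\ell=0$. Put
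\begin{equation}\label{chain}
V=(s_1,\dots,s_\ell),\qquad u=\sum_{i=1}^\ell(s_i+wd_i)y^i,\qquad j=\sum_{i=1}^\ell j_iy^i .
\end{equation}
Since $\lambda y^i=wy^{i-1}$, we have $u+\lambda j=\sum_{i=0}^\ell c_iy^i$, where
\[
c_0=wj_1,\qquad c_i=s_i+w(d_i+j_{i+1})\quad(0<i<\ell),\qquad c_\ell=s_\ell .
\]
The $c_i$ are independent integers in $[0,2w^2)$. Their point probabilities are at most $1/w$ for $i\in\{0,\ell\}$, and at most $1/w^2$ otherwise.

We have $H(u+\lambda j|V)\le\ell\log(w+g-1)$. For $i<\ell$, the sum $j_i+wd_i$ is uniform on $wg$ consecutive integers, so $I(s_i;s_i+j_i+wd_i)\le\log(1+1/g)$. For $i=\ell$, this quantity is at most $1$. Hence
\begin{equation}\label{cost}
\kappa\le\ell\log w+3\ell/\sqrt w+1 .
\end{equation}

Now let $\lambda=p/q$. The right inequality in (\ref{poly}) is trivial for $L<2^{20}$, so assume $L\ge2^{20}$. By Bertrand's postulate there are four primes in $(\sqrt L/32,\sqrt L/2]$. Their product exceeds $L$, so one of them does not divide $p$. Take this prime as $w$.

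Then $y=wq/p$ is in lowest terms, and its numerator or denominator is at least $L\ge4w^2$. By the rational root theorem, $y$ is not a root of a nonzero integer polynomial with coefficients smaller than $4w^2$ in absolute value. So $u+\lambda j$ determines all the $c_i$, and $\Lambda\ge2\ell\log w$. Letting $\ell\to\infty$ in (\ref{cost}) gives
\[
\Phi(\lambda)\ge\frac12-\frac3{2\sqrt w\log w}\ge\frac12-16L^{-1/4}.
\]
This completes the proof.\hfill$\blacksquare$

\section{Proof of Theorem~\ref{thm:thr}}\label{app:thr}

Implied constants may now depend on $\lambda$. For large $N$, (\ref{G2}) gives $G=\log S+\frac12\log N+O(1)$, and $M$ is a fixed multiple of $\sqrt N$.

\subsection{Unbounded Gap}

The rational case follows from Theorem~\ref{thm:dof}. Otherwise, for each of the given fractions with $q$ large, choose the powers so that $N=2^{q^{17}}$. Lemma~\ref{lem:near} and (\ref{poly}) give $G-C_s\ge\Omega(q)-O(\log q)$, which tends to infinity.

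\subsection{Bounded Gap}

By Theorem~\ref{thm:gap} and (\ref{Dbound}), we may assume that $M$ is large. Let $(p,q)$ be as in (\ref{rho}). Then $p\ge q$, and both are large because $\nu$ is irrational. Let $\lambda_0=p/q$ if $\lambda>1$, and $\lambda_0=q/p$ otherwise. Then $|\lambda-\lambda_0|\le1/M$, so the hypothesis gives
\begin{equation}\label{logN}
\log N=O(p^{1/12}).
\end{equation}

Put $K=72$. If $N\le p^K$, then $\Delta\le K$ by (\ref{Dbound}), and we are done. Otherwise let
\[
\ell=\Bigl\lceil\frac{2\log N}{K\log p}\Bigr\rceil,\qquad w=\bigl\lceil N^{1/(2K\ell)}\bigr\rceil .
\]
Then $p^{1/6}\le w\le2p^{1/4}$ and $p^\ell\le N^{1/24}$. Use the seed (\ref{chain}) with $y=w/\lambda$, and put $\Gamma=wy^\ell$. For large $p$ we have $|u|,|j|\le2\Gamma$. Also $w$, $y$ and $y_0=w/\lambda_0$ all lie in $[2,p^{1/3}]$.

Let $1\le m\le\ell+1$. Let $\Pi$ be a nonzero integer polynomial of degree less than $m$, with coefficients smaller than $4w^2$ in absolute value. In lowest terms, $y_0$ has denominator at most $p$, and its numerator or denominator is at least $p/w\ge4w^2$. Hence $\Pi(y_0)\ne0$ and $|\Pi(y_0)|\ge p^{1-m}$. Moreover, since $p^{3m}\le N^{1/4}\le M$,
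\[
|\Pi(y)-\Pi(y_0)|\le O(w/M)\cdot4w^2m^2p^{m/3}\le p^{2m}/M\le p^{-m}.
\]
Therefore $|\Pi(y)|\ge p^{-m}$.

Let $\xi=\sum_i(c_i-c_i')y^i$ be the difference of two independent copies of $u+\lambda j$, and let $F(r)=\Pr(|\xi|\le r)$. Condition on all but the top $m$ coefficients of $\xi$. Distinct choices of those $m$ coefficients give values of $\xi$ that differ by at least $y^{\ell-m+1}p^{-m}>2\Gamma p^{-2m}$. Thus
\[
F(\Gamma p^{-2m})\le w^{-m}\quad(1\le m\le\ell),\qquad F(\Gamma p^{-2(\ell+1)})\le w^{-2\ell}.
\]
The top coefficient alone gives $F(x\Gamma)\le1/w+2x$, which we use for $p^{-2}<x\le1$. Since $w\ge p^{1/6}$, these bounds combine to
\[
F\le w^{-2\ell}+3\psi_\Gamma^{1/24}.
\]

Combine $K$ copies of the seed with $\bw=N/(2K\Gamma)$. By (\ref{energy}) and (\ref{int}), $\mathcal E\le6^K(w^{-2K\ell}+4K/N)=O(1/N)$. Also $K\ell\log w\le\frac12\log N+O(\ell/w)$. Lemmas~\ref{lem:layer} and~\ref{lem:proj} and (\ref{cost}) now give
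\[
C_s\ge\log S+\tfrac12\log N-O(1+\ell/\sqrt w).
\]
Finally, $\ell/\sqrt w\le p^{-1/12}\log N=O(1)$ by (\ref{logN}).\hfill$\blacksquare$

\end{document}
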